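\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\newcommand{\Cov}{\mathcal{C}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Cohen--Macaulay polymatroidal ideals: a short proof]
{A short proof of the classification of Cohen--Macaulay polymatroidal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13C14, 05B35}

\begin{abstract}
Herzog and Hibi showed that a polymatroidal ideal is Cohen--Macaulay exactly when it is principal, Veronese or squarefree Veronese. We deduce their theorem from connectedness in codimension one by comparing the degrees of two explicit monomials.
\end{abstract}

\maketitle

\section*{Introduction}
The purpose of this note is to give a short proof of the theorem of Herzog and Hibi \cite{HH} that the principal, the Veronese and the squarefree Veronese ideals make up the whole class of Cohen--Macaulay polymatroidal ideals; see Theorem~\ref{main}. The proof uses only the exchange condition and textbook facts on primary decomposition and depth.

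The argument of \cite{HH} rests on the linear quotients of polymatroidal ideals, a formula for the length of their resolutions, and a dual exchange property. It determines the radical first, and then treats the exponents in two cases. A second proof, by Crupi and Ficarra \cite{CF}, uses Betti splittings and an induction which runs through the possible types of the two parts of a splitting. None of these tools is needed here.

Closest to our approach is the work of Bandari and Jafari \cite{BJ}, who showed that an unmixed polymatroidal ideal which is connected in codimension one is Cohen--Macaulay. The idea of localizing at the sum of two neighbouring minimal primes appears there. However, they handle the localized ideal by quoting the Herzog--Hibi theorem \cite[Lemma 3.8]{BJ}, and they treat squarefree ideals by a separate induction. Koolani, Mafi and Saremi \cite{KMS} approach the same statement through a longer analysis of all unmixed polymatroidal ideals. Our contribution is the direct proof of Lemma~\ref{key}. There a single inequality both forces the exponents to be $1$ and produces the missing minimal primes, so that the radical and the exponents are found together.

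\section{Vertex covers of Cohen--Macaulay monomial ideals}
Throughout, $I$ is a nonzero proper monomial ideal of $S=K[x_1,\ldots,x_n]$, where $K$ is any field, and $G(I)$ is its minimal set of monomial generators. For a set $B$ of variables we write $P_B$ for the ideal generated by $B$, and we call $B$ a {\em vertex cover} of $I$ if $I\subset P_B$. Let $\Cov$ be the set of minimal vertex covers of $I$. The minimal primes of $I$ are the $P_A$ with $A\in\Cov$.

Setting the variables outside $B$ equal to $1$ in the generators of $I$ gives an ideal $I(B)\subset S$, the {\em monomial localization} of $I$ at $B$. It is the saturation of $I$ with respect to the product of these variables. Hence it is the intersection of those primary components of $I$ whose radicals lie in $P_B$.

We call $I$ {\em unmixed} if all its associated primes have the same height $h$. Cohen--Macaulay ideals are unmixed \cite[Section 2.1]{BH}. If $I$ is unmixed, then each $A\in\Cov$ has $h$ elements, the $P_A$-primary component of $I$ is $I(A)$, and
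\begin{equation}\label{components}
I=\bigcap_{A\in\Cov}I(A),\qquad I(B)=\bigcap_{A\in\Cov,\ A\subset B}I(A).
\end{equation}
In this case we make $\Cov$ into a graph by calling $A$ and $A'$ {\em neighbours} when $|A\cup A'|=h+1$.

The next lemma is a special case of Hartshorne's connectedness theorem \cite{Ha}. We include the standard proof.

\begin{Lemma}\label{connected}
If $I$ is Cohen--Macaulay, then the graph $\Cov$ is connected.
\end{Lemma}

\begin{proof}
Suppose that $\Cov$ splits into two nonempty parts with no edge between them, and group the components in (\ref{components}) accordingly as $I=J_1\cap J_2$. A minimal prime $P$ of $J_1+J_2$ contains a cover from each part, so $\height P\geq h+2$. Localize the exact sequence
\[
0\to S/I\to S/J_1\oplus S/J_2\to S/(J_1+J_2)\to 0
\]
at $P$. The right term then has depth $0$. The middle term has positive depth, since $P$ is associated to neither $J_1$ nor $J_2$. The depth lemma \cite[Proposition 1.2.9]{BH} gives $\depth (S/I)_P=1$, whereas $\dim (S/I)_P\geq 2$. This is a contradiction.
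\end{proof}

\section{Localizations of polymatroidal ideals}
The ideal $I$ is {\em polymatroidal} if it is generated in one degree and satisfies the {\em exchange condition}: whenever $u,v\in G(I)$ and $\deg_{x_i}u>\deg_{x_i}v$, there is an index $j$ with $\deg_{x_j}u<\deg_{x_j}v$ and $x_ju/x_i\in G(I)$.

Both parts of the following lemma are known. Part (a) is due to Herzog, Rauf and Vladoiu \cite[Corollary 3.2]{HRV}, and part (b) is contained in the primary decomposition found by Herzog and Vladoiu \cite{HV}. We prove them by the usual exchange arguments.

\begin{Lemma}\label{local}
Let $I$ be polymatroidal.
\begin{enumerate}
\item[(a)] For every vertex cover $B$, the ideal $I(B)$ is polymatroidal.
\item[(b)] For every $A\in\Cov$ there is an integer $c_A\geq1$ with $I(A)=P_A^{c_A}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) It suffices to set one variable, say $x_n$, equal to $1$. Let $m$ be the largest exponent of $x_n$ in $G(I)$, and let $G'$ be the set of generators which attain it. Given $u\in G(I)$, choose $v\in G'$ with $\gcd(u,v)$ of largest degree. Suppose that $\deg_{x_i}v>\deg_{x_i}u$ for some $i\neq n$. Then $v'=x_jv/x_i\in G(I)$ for some $j$ with $\deg_{x_j}v<\deg_{x_j}u$, and $j\neq n$ by the definition of $m$. Thus $v'\in G'$ and $\gcd(u,v')=x_j\gcd(u,v)$, against the choice of $v$. Hence $v/x_n^m$ divides $u$.

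The localization is therefore generated by the monomials $v/x_n^m$ with $v\in G'$. They have a common degree. They satisfy the exchange condition because an exchange between members of $G'$ never involves $x_n$.

(b) By (a), the ideal $I(A)$ is polymatroidal, say of degree $c$. Its radical is $P_A$, so $x_j^c\in G(I(A))$ for all $x_j\in A$. If $u\in G(I(A))$ is divisible by $x_i\neq x_j$, then the exchange condition for $u$ and $x_j^c$ gives $x_ju/x_i\in G(I(A))$. Such moves lead from $u$ to every monomial of degree $c$ in the variables of $A$.
\end{proof}

We also recall why the ideals in the classification are Cohen--Macaulay. For principal ideals this is clear.

\begin{Example}\label{examples}
(a) A {\em Veronese ideal} is a power $P_A^d$. The ring $S/P_A^d$ is a polynomial ring over an Artinian ring, so it is Cohen--Macaulay.

(b) A {\em squarefree Veronese ideal} is, after renaming the variables, the ideal $I_{t,d}$ generated by all products of $d$ distinct variables among $x_1,\ldots,x_t$. Its height is $t-d+1$. For $d=1$ and for $d=t$ it is a complete intersection. For $1<d<t$ there is an exact sequence
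\[
0\to S/I_{t-1,d-1}\xrightarrow{\,x_t\,}S/I_{t,d}\to S/(I_{t-1,d},x_t)\to 0.
\]
All three terms have the same dimension, and the outer ones are Cohen--Macaulay by induction on $t$. Hence so is the middle one.
\end{Example}

\section{Proof of the classification}
We first determine an unmixed polymatroidal ideal on the union of two neighbours. The exponents $c_A$ are those of Lemma~\ref{local}(b).

\begin{Lemma}\label{key}
Let $I$ be an unmixed polymatroidal ideal of height $h\geq2$, and let $B$ be the union of two neighbours in $\Cov$. Then every $h$-element subset $A$ of $B$ belongs to $\Cov$ and has $c_A=1$.
\end{Lemma}

\begin{proof}
Say $B=\{x_1,\ldots,x_{h+1}\}$. Put $c_i=c_{B\setminus\{x_i\}}$ if $B\setminus\{x_i\}\in\Cov$, and $c_i=0$ otherwise. Number the variables so that $c_1\geq c_2\geq\cdots\geq c_{h+1}$. By hypothesis $c_2\geq1$. By (\ref{components}) and Lemma~\ref{local}(b), a monomial $w$ in the variables of $B$ lies in $I(B)$ if and only if
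\begin{equation}\label{test}
\deg w-\deg_{x_i}w\geq c_i\qquad\text{for }i=1,\ldots,h+1.
\end{equation}
Consider the two monomials
\[
u=x_1^{c_2}x_2^{c_1}\qquad\text{and}\qquad v=x_1^{c_2-1}x_2^{c_1-1}x_{h+1}.
\]
The monomial $u$ satisfies (\ref{test}), while $u/x_2$ fails at $i=1$ and $u/x_1$ fails at $i=2$. So $u$ is a minimal generator of $I(B)$. Now $I(B)$ is generated in one degree by Lemma~\ref{local}(a), and $\deg v<\deg u$. Hence $v\notin I(B)$.

For $w=v$ the left side of (\ref{test}) equals $c_i$ when $i=1,2$, and it equals $c_1+c_2-1\geq c_i$ when $2<i\leq h$. So $v$ must fail at $i=h+1$, that is,
\[
c_1+c_2-2<c_{h+1}.
\]
Since $c_{h+1}\leq c_2$, this gives $c_1=c_2=1$, and then $c_{h+1}>0$. Thus all the $c_i$ equal~$1$.
\end{proof}

\begin{Theorem}[Herzog--Hibi]\label{main}
For a polymatroidal ideal $I$ the following are equivalent:
\begin{enumerate}
\item[(i)] $I$ is Cohen--Macaulay;
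\item[(ii)] $I$ is principal, Veronese or squarefree Veronese.
\end{enumerate}
\end{Theorem}

\begin{proof}
In view of Example~\ref{examples}, it remains to show that (i) implies (ii). Let $I$ be Cohen--Macaulay of height $h$. By (\ref{components}) and Lemma~\ref{local}(b) we have $I=\bigcap_{A\in\Cov}P_A^{c_A}$. This ideal is principal if $h=1$, and it is Veronese if $|\Cov|=1$. So let $h\geq2$ and $|\Cov|\geq2$. By Lemma~\ref{connected} every $A\in\Cov$ has a neighbour, and hence $c_A=1$ by Lemma~\ref{key}.

For $A\in\Cov$ let $X_A$ be the union of $A$ and its neighbours. If $C$ is any $(h-1)$-element subset of $A$ and $y\notin A$ is a variable, then
\begin{equation}\label{swap}
y\in X_A\quad\Longleftrightarrow\quad C\cup\{y\}\in\Cov.
\end{equation}
Indeed, $\Rightarrow$ is Lemma~\ref{key} for $B=A\cup\{y\}$, and $\Leftarrow$ holds because $C\cup\{y\}$ is then a neighbour of $A$. So $X_A$ is the union of all members of $\Cov$ which contain $C$. Taking $C=A\cap A'$, we see that $X_A=X_{A'}$ for neighbours $A$ and $A'$. As $\Cov$ is connected, all the $X_A$ are the same set $X$.

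Now (\ref{swap}) says that we stay in $\Cov$ when we replace any element of any $A\in\Cov$ by any element of $X\setminus A$. Hence $\Cov$ consists of all $h$-element subsets of $X$. A monomial therefore lies in $I=\bigcap_{A\in\Cov}P_A$ if and only if fewer than $h$ variables of $X$ are absent from it. Thus $I$ is the squarefree Veronese ideal of degree $|X|-h+1$ in the variables of $X$.
\end{proof}

The Cohen--Macaulay hypothesis was used only to know that $I$ is unmixed and that $\Cov$ is connected. So the same proof also gives the theorem of Bandari and Jafari \cite[Theorem 3.9]{BJ} that these two conditions make a polymatroidal ideal Cohen--Macaulay. Neither condition suffices alone. The polymatroidal ideal $(x_1,x_2)(x_3,x_4)$ is unmixed, but its two minimal vertex covers are not neighbours. The two minimal vertex covers of the polymatroidal ideal $(x_1,x_2)(x_1,x_3)$ are neighbours, but this ideal has the embedded prime $(x_1,x_2,x_3)$.

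\end{document}
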